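# The Single-Bid Auction with Complements: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Feldman, Friedler, Morgenstern and Reiner [7] state that the single-bid auction on $m$ items has a coarse correlated price of anarchy of $O(d^2\log(m/d))$ for MPS-$d$ valuations. Their argument relies on an availability property: an agent who bids above the prices at which some items are sold will find those items unsold. We show that this property can fail, and that the theorem as printed is false. The price of anarchy is $\Omega(\sqrt m)$ already for $d=0$, under every tie-breaking rule. We give a one-page proof of two corrected forms of the theorem. When the availability property holds, the price of anarchy is at most $3\max\{d+1,\ln(m+1)\}$, which implies the printed bound with its exact constant. If the auctioneer skips each agent independently with a suitable probability, no assumption is needed, and the price of anarchy is at most $3(d+1+\ln(m+1))$. Both bounds hold for all maxima of valuations of supermodular degree at most $d$.

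## 1 Introduction

In the single-bid auction of Devanur et al. [4], each agent names one price. The agents then take turns, from the highest price to the lowest, and each buys any remaining items she likes at her own price per item. Feldman et al. [7] asked how this auction performs when items are complements. They defined the hierarchy MPS-$d$, and their main theorem [7, Theorem 3.1] bounds the coarse correlated price of anarchy (PoA) at level $d$ by

$$F(d,m)=\frac{(d+1)(d+2)}{1-e^{-(d+1)}}\cdot H_{\frac{m}{d+1}} .$$

Here $H_x$ is the harmonic number for integer $x$, and $H_{\lfloor x\rfloor}+1$ for other $x$.

Our aim is a simpler proof of this theorem. It cannot be proved exactly as printed, because it has a counterexample.

**Theorem:** For every tie-breaking rule, the coarse correlated PoA of the single-bid auction is $\Omega(\sqrt m)$ for MPS-$0$ valuations, and hence for MPS-$d$ valuations for every $d$.

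The trouble lies in one step. The argument of [7] takes an item to be available to any agent who bids above its current price. However, an agent who *lowers* her bid releases the items she was buying. The agents who now precede her may respond by buying items that were previously unsold.

One can either assume that this step is valid (property (A) in Section 2), or change the auction so that the step is not needed. A single short argument handles both options.

**Theorem:** Suppose the valuations are in MPS-$d$, or more generally in $\max(\text{SM-}d)$. Under property (A), the coarse correlated PoA of the single-bid auction is at most $3\max\{d+1,\ln(m+1)\}\le F(d,m)$. Without property (A), skipping each agent independently with a suitable probability gives a PoA of at most $3(d+1+\ln(m+1))$.

The argument of [7] uses an auxiliary class of valuations, an extension lemma for pointwise approximation, a greedy partition, a charging scheme for the hyperedges that cross the partition, and a harmonic peeling process. We need none of these. We sort an agent's optimal bundle by price and credit each item with its marginal value in that order. To collect an item's credit, the agent needs at most $d$ other items, all of them no more expensive. Her utility is therefore at least a sum over single items, and one integral finishes the proof.

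### 1.1 Related work

The closest later work is by Chen, Teng and Zhang [3]. They state PoA bounds of $O(d\log m)$ for maxima of valuations of superadditive width $d$, and $O(d^2\log m)$ for maxima of superadditive valuations of supermodular width $d$. The second class contains MPS-$d$. Our counterexample uses only maxima of additive valuations. It therefore also applies to these bounds, and to the $O(\log m)$ bound of [4] for subadditive agents, when they are read as statements about coarse correlated equilibria. We know of no earlier report of this problem.

Several of our ingredients are borrowed. Taking an item together with its supermodular dependencies is the idea behind the greedy algorithm of Feige and Izsak [6]. Assigning ordered marginal values to such groups is how Feige et al. [5] place SM-$d$ inside their MPH hierarchy. Our addition is to order the items by price. Choosing a price at random on a logarithmic scale is standard (see Balcan et al. [1]).

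We work in the smoothness framework of Syrgkanis and Tardos [11]. As in Hartline et al. [10], we separate the thresholds an agent faces from the revenue that is collected. Random absence of bidders appears in the study of large markets by Feldman et al. [8]. The common random price in our counterexample is in the spirit of the coarse equilibria of first-price auctions studied by Feldman, Lucier and Nisan [9].

**Organization of the paper** Section 2 sets up the model and states property (A). Section 3 proves the upper bounds, and Section 3.1 gives the counterexample. Section 4 lists some open questions. No proof relies on an outside result.

## 2 Preliminaries

There are $n$ agents and a set $[m]$ of items. Agent $i$ has a valuation $v_i:2^{[m]}\to\mathbb R_+$, and her utility is her value minus her payment. All valuations are monotone and vanish on the empty set. We fix a welfare-maximizing allocation $(S_i^*)_i$ and denote its welfare by $\mathrm{OPT}$. We write $y^+=\max\{y,0\}$, and throughout we set

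$$r=d+1,\qquad L=\ln(m+1).$$

**The single-bid auction** Each agent $i$ submits a bid $b_i\ge0$, and the agents are visited in decreasing order of bids. On her turn, agent $i$ buys a set $S$ of remaining items that maximizes $v_i(S)-b_i|S|$, and pays $b_i|S|$. Equal bids are ordered by an arbitrary fixed priority. An agent chooses among optimal sets by an arbitrary fixed rule, which may depend on her valuation, her bid and the remaining items.

Let $u_i(\mathbf b)\ge0$ be the utility of agent $i$ at the bid profile $\mathbf b$. Let $p_j(\mathbf b)$ be the price paid for item $j$, or $0$ if $j$ is unsold. The revenue is $\sum_jp_j(\mathbf b)$.

**The $\varepsilon$-skipping auction** After collecting the bids, the auctioneer discards each agent independently with probability $\varepsilon$, and runs the single-bid auction on the rest. Discarded agents receive and pay nothing. In this auction, $u_i(\mathbf b)$ and $p_j(\mathbf b)$ denote expectations over the auctioneer's coins. An agent's only strategic choice is still one number, which is the feature emphasized in [2, 4].

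**Price of anarchy and smoothness** A distribution over bid profiles is a *coarse correlated equilibrium* (CCE) if no agent can raise her expected utility by switching to a fixed bid. The PoA is the worst ratio of $\mathrm{OPT}$ to the expected welfare of a CCE.

An auction is $(\lambda,1)$-*smooth* at a valuation profile if there are random bids $t_i$, drawn independently of $\mathbf b$, such that for every $\mathbf b$,

$$\sum_i\mathbb E\,[u_i(t_i,\mathbf b_{-i})]+\sum_jp_j(\mathbf b)\ \ge\ \lambda\cdot\mathrm{OPT}.\tag{1}$$

This implies that the PoA is at most $1/\lambda$. Indeed, take the expectation of (1) over a CCE. Each agent's equilibrium utility is at least her utility from $t_i$, and welfare equals total utility plus revenue.

**Thresholds** Let $q^i_j(\mathbf b)$ be the price of item $j$ when the single-bid auction is run *without* agent $i$, or $0$ if $j$ is unsold in that run.

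**Observation 2.1** *Suppose agent $i$ bids $t$ against $\mathbf b_{-i}$. On her turn, item $j$ is available if $t>q^i_j(\mathbf b)$, and unavailable if $t<q^i_j(\mathbf b)$.*

*proof.* Until her turn, the auction coincides with the run without her. The agents before her all bid at least $t$, and they include everyone who bids more than $t$. □

Thus, the claim that an agent can obtain items of her optimal bundle by bidding above their current prices is equivalent to the following property of the instance:

$$q^i_j(\mathbf b)\le p_j(\mathbf b)\qquad\text{for all }\mathbf b,\text{ all } i,\text{ and all } j\in S_i^*.\tag{A}$$

For example, (A) holds for additive agents who buy exactly the remaining items that they value above their bid. Each item then goes to the highest bidder willing to buy it, and removing an agent cannot raise that bid. In general, (A) is a real restriction.

### 2.1 Classes of valuations

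Let $g(j\mid S)=g(S\cup\{j\})-g(S)$. The dependency set $\mathrm{Dep}^+(j)$ consists of the items $j'$ such that $g(j\mid S\cup\{j'\})>g(j\mid S)$ for some $S$. A valuation $g$ belongs to SM-$d$ if $|\mathrm{Dep}^+(j)|\le d$ for every $j$ [6]. The class $\max(\text{SM-}d)$ consists of the pointwise maxima of such valuations.

The class MPS-$d$ [7] is the subclass in which every $g$ in the maximum also has the form $g(S)=\sum_{T\subseteq S}w_T$ with all $w_T\ge0$. We never use this extra condition. A maximum of additive valuations lies in MPS-$d$ for every $d\ge0$.

## 3 The Single-Bid Auction with Bounded Complementarity

**Theorem 3.1** *Let all valuations be in $\max(\text{SM-}d)$.*

*(a) If (A) holds, the single-bid auction is $(1/\beta,1)$-smooth with $\beta=3\max\{r,L\}$. Moreover, $\beta\le F(d,m)$.*

*(b) Whether or not (A) holds, for $0<\varepsilon<1$ the $\varepsilon$-skipping auction is $(1/\beta,1)$-smooth with $\beta=3\max\{\frac r\varepsilon,\frac L{1-\varepsilon}\}$. The choice $\varepsilon=\frac r{r+L}$ gives $\beta=3(r+L)$.*

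*In both cases the coarse correlated PoA is at most $\beta$.*

The proof has two steps, and neither uses (A). Lemma 3.2 bounds an agent's utility by a sum over single items, and Lemma 3.3 averages that bound over a random bid. In both lemmas we consider the ordinary single-bid auction. We fix an agent $i$ with $v_i\in\max(\text{SM-}d)$ and a set $X\subseteq[m]$, and write $q_j=q^i_j(\mathbf b)$.

**Lemma 3.2** *For every $\mathbf b_{-i}$ there are numbers $a_j\ge0$ with $\sum_{j\in X}a_j=v_i(X)$, such that for all $t\ge0$,*

$$u_i(t,\mathbf b_{-i})\ \ge\sum_{j\in X:\ q_j<t}(a_j-rt)^+.$$

*proof.* Choose $g\in\text{SM-}d$ with $g\le v_i$ and $g(X)=v_i(X)$. Rename the items of $X$ as $1,2,\dots,|X|$ so that $q_1\le q_2\le\cdots$, and let $a_j=g(j\mid[j-1])$. These numbers are nonnegative and sum to $v_i(X)$.

Given $t$, define

$$J=\{j\in X:\ q_j<t,\ a_j>rt\},\qquad S=J\cup\bigcup_{j\in J}\big(\mathrm{Dep}^+(j)\cap[j-1]\big),$$

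where the dependencies are those of $g$. Then $|S|\le r|J|$. By the choice of the order, every item of $S$ has a threshold below $t$, so $S$ is available by Observation 2.1.

For $j\in J$, no item of $[j-1]\setminus S$ lies in $\mathrm{Dep}^+(j)$. Adding these items to $S\cap[j-1]$ one at a time therefore never raises the marginal value of $j$. Hence $g(j\mid S\cap[j-1])\ge a_j$. Since all marginal values are nonnegative,

$$u_i(t,\mathbf b_{-i})\ \ge\ g(S)-t|S|\ =\ \sum_{j\in S}g(j\mid S\cap[j-1])-t|S|\ \ge\ \sum_{j\in J}(a_j-rt).\qquad\square$$

The numbers $a_j$ depend on the other agents' bids, but their sum does not. The deviation below uses only the sum.

**Lemma 3.3** *There is a random bid $t$, whose distribution depends only on $v_i(X)$, $d$ and $m$, such that against any opponents and any bids $\mathbf b_{-i}$,*

$$L\cdot\mathbb E\,[u_i(t,\mathbf b_{-i})]+r\sum_{j\in X}q_j\ \ge\ \tfrac13\,v_i(X).\tag{2}$$

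*proof.* Let $V=v_i(X)$. We may assume $V>0$. Put $s=V/m$, draw $z\in[0,V]$ with density $\frac1{L(z+s)}$, and bid $t=z/r$. The density integrates to $1$ because $\ln\frac{V+s}{s}=L$.

For $z>-s$ let $\varphi_j(z)=\min\big\{1,\frac{(a_j-z)^+}{z+s}\big\}$. This function equals $1$ up to $z=\frac{a_j-s}2$, and it vanishes for $z\ge a_j$, in particular for $z\ge V$. Its total integral is

$$\int_{-s}^\infty\varphi_j(z)\,\mathrm dz=\frac{a_j+s}2+\int_{(a_j-s)/2}^{a_j}\Big(\frac{a_j+s}{z+s}-1\Big)\mathrm dz=(a_j+s)\ln2 .$$

Since $\varphi_j\le1$, the interval $(-s,rq_j]$ contributes at most $s+rq_j$ to this total. By Lemma 3.2,

$$L\cdot\mathbb E\,[u_i(t,\mathbf b_{-i})]\ \ge\ \sum_{j\in X}\int_{rq_j}^\infty\varphi_j(z)\,\mathrm dz\ \ge\ \sum_{j\in X}\big(a_j\ln2-(1-\ln2)s-rq_j\big).$$

As $\sum_ja_j=V$ and $|X|s\le V$, the right side is at least $(2\ln2-1)V-r\sum_{j\in X}q_j$. Finally, $2\ln2-1>\frac13$. □

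*proof.* [of Theorem 3.1] Let $t_i$ be the bid of Lemma 3.3 for $X=S_i^*$.

(a) By (A), we may replace $q_j$ by $p_j(\mathbf b)$ in (2). Raise both coefficients on the left to $\max\{r,L\}$ and sum over the agents. The sets $S_i^*$ are disjoint, so we obtain (1) with $\lambda=1/\beta$.

To compare the constants, note that $H_x\ge\max\{1,\ln(1+x)\}$ for $x>0$, and that $(1+m/r)^r\ge1+m$. Hence $rH_{m/r}\ge\max\{r,L\}$. Also $\frac{r+1}{1-e^{-r}}\ge3$ for every integer $r\ge1$. The product of these two inequalities is $F(d,m)\ge\beta$.

(b) Fix $\mathbf b$, and let $R$ be the random set of retained agents. Let $\bar q^{\,i}_j$ be the expected price of $j$ in the single-bid auction among $R\setminus\{i\}$. Apply (2) to the auction among $R\cup\{i\}$ and average over $R\setminus\{i\}$. Agent $i$ is retained with probability $1-\varepsilon$, independently of the others. In terms of her utility in the skipping auction, we therefore get

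$$\frac L{1-\varepsilon}\,\mathbb E\,[u_i(t_i,\mathbf b_{-i})]+r\sum_{j\in S_i^*}\bar q^{\,i}_j\ \ge\ \tfrac13\,v_i(S_i^*).$$

With probability $\varepsilon$, independently of the others, agent $i$ is discarded, and the run without her is the actual run. Hence $\bar q^{\,i}_j\le p_j(\mathbf b)/\varepsilon$. Substitute this and sum over the agents as in (a). □

Since $3(r+L)\le6rH_{m/r}$, the bound $3(r+L)$ is at most $2F(d,m)$ for every $d$, and at most $F(d,m)$ for $d\ge4$. An auctioneer who does not know $d$ can take $\varepsilon=\frac12$, which gives $\beta=6\max\{r,L\}$.

### 3.1 Lower bound

We now show that property (A) cannot be dropped from Theorem 3.1(a).

**Proposition 3.4** *For every $k\ge2$ there is an instance with $m=k^2+90k$ items and MPS-$0$ valuations in which, for every tie-breaking rule, the single-bid auction has a CCE of welfare at most $\frac{1674}k\cdot\mathrm{OPT}$.*

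For fixed $d$ we have $F(d,m)=O(\log k)$ on these instances, so the proposition contradicts [7, Theorem 3.1] when $k$ is large.

*proof.* **The instance.** The items form $k$ disjoint blocks $B_1,\dots,B_k$ of size $k$, and a further set $Z$ of size $90k$. One item in each block is called its *key*.

There are $k$ *small* agents. Small agent $\ell$ is additive. She has value $18$ for the key of $B_\ell$, value $1$ for each other item of $B_\ell$, and value $0$ for all remaining items. There are also two *large* agents, each with the valuation

$$v(S)=18\cdot\max_\ell|S\cap(Z\cup B_\ell)|.$$

All these valuations are maxima of additive ones. At any price in $(0,18)$, a large agent buys all that remains of $Z$, together with all that remains of one block having the most remaining items.

**The bids.** Draw $x$ equal to $17$, $14$ or $2$, with probabilities $\frac34$, $\frac3{16}$ and $\frac1{16}$ respectively. Then

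$$\mathbb E\,[18-x]=2.5,\qquad\text{and}\qquad(18-t)^+\cdot\Pr[x\le t]\le1\ \text{ for all }t\ge0.\tag{3}$$

For the second claim it suffices to check $t=2,14,17$, where equality holds.

An independent fair coin names one large agent the *leader*. The small agents bid $x+0.2$, the leader bids $x+0.1$, and the other large agent bids $x$. All bids lie in $[2,17.2]$.

**The welfare.** Each small agent buys only her key. The leader buys $Z$ and the rest of one block, and the other large agent buys the rest of another block. At most $93k$ items are sold, so the welfare is at most $18\cdot93k=1674k$. Giving each block to its small agent shows that $\mathrm{OPT}\ge k^2$.

**Small agents do not deviate.** Small agent $\ell$ has expected utility $2.5-0.2=2.3$. Suppose she switches to a fixed bid $t$.

- If $t<x$, the other small agents buy their keys, and the leader finds that $B_\ell$ is the only complete block. The leader buys all of it, and agent $\ell$ has utility $0$.
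- If $t\ge x$, then $t\ge2$ and only her key can be worth buying. Her utility is at most $(18-t)^+$.

By (3), her expected utility from the deviation is at most $1$.

**Large agents do not deviate.** A large agent leads with probability $\frac12$, so her expected utility from $Z$ alone is $\frac12\cdot2.4\cdot90k=108k$. Suppose she switches to a fixed bid $t$. Whenever $t<x$, the other large agent precedes her and buys all of $Z$. By (3), her expected utility from $Z$ is at most $90k$. The blocks add at most $18k$, for a total of at most $108k$.

The distribution is therefore a CCE. No step depended on how ties are broken. □

**Where the earlier argument fails** In this equilibrium, the non-key items of $k-2$ blocks are unsold. Such an item $j\in B_\ell$ has price $p_j=0$, while its threshold for small agent $\ell$ is $q^\ell_j=x+0.1$.

In [7], the claim that bidding above the prices of a bundle secures that bundle appears in the proof of Lemma 3.4, where all agents have the auxiliary $d$-CH valuations. Lemma 3.2 of [7] then transfers the conclusion to MPS-$d$. But agents choose their bundles according to their true valuations. The transfer therefore needs the claim for the runs and prices that the true valuations produce, and there it can fail.

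## 4 Discussion

The part of the analysis that concerns complements reduces to sorting by price, and it yields a bound of $O(d+\log m)$ for all of $\max(\text{SM-}d)$. The remaining question is whether the revenue covers the thresholds that the agents face. Random skipping guarantees this up to a factor of $1/\varepsilon$. In the unmodified auction it can fail even without complements.

We have not determined the exact PoA of the unmodified auction for MPS-$d$ valuations. Our counterexample also leaves open whether a polylogarithmic bound holds for submodular valuations. It would be interesting to find a deterministic repair that still asks each agent for a single number.

## References

[1] M.-F. Balcan, A. Blum and Y. Mansour. Item pricing for revenue maximization. EC 2008.

[2] M. Braverman, J. Mao and S. M. Weinberg. Interpolating between truthful and non-truthful mechanisms for combinatorial auctions. SODA 2016. arXiv:1511.02831.

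[3] W. Chen, S.-H. Teng and H. Zhang. Capturing complementarity in set functions by going beyond submodularity/subadditivity. ITCS 2019. arXiv:1805.04436.

[4] N. Devanur, J. Morgenstern, V. Syrgkanis and S. M. Weinberg. Simple auctions with simple strategies. EC 2015.

[5] U. Feige, M. Feldman, N. Immorlica, R. Izsak, B. Lucier and V. Syrgkanis. A unifying hierarchy of valuations with complements and substitutes. AAAI 2015. arXiv:1408.1211.

[6] U. Feige and R. Izsak. Welfare maximization and the supermodular degree. ITCS 2013.

[7] M. Feldman, O. Friedler, J. Morgenstern and G. Reiner. Simple mechanisms for agents with complements. EC 2016. arXiv:1603.07939. Statement numbers refer to the arXiv version.

[8] M. Feldman, N. Immorlica, B. Lucier, T. Roughgarden and V. Syrgkanis. The price of anarchy in large games. STOC 2016. arXiv:1503.04755.

[9] M. Feldman, B. Lucier and N. Nisan. Correlated and coarse equilibria of single-item auctions. WINE 2016.

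[10] J. Hartline, D. Hoy and S. Taggart. Price of anarchy for auction revenue. EC 2014. arXiv:1404.5943.

[11] V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. STOC 2013. arXiv:1211.1325.
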